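\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\CC}{{\cal C}}
\newcommand{\DD}{{\cal D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{col}{Corollary}[section]

\title{\sc Stable polynomials and the preservation of infinite divisibility under mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldie (1967) and Steutel (1967) proved that mixtures of exponential distributions are infinitely divisible. Their result has been extended to log-convex densities, to two-sided mixtures and, by Kristiansen (1994), to mixtures of gamma distributions of shape 2. A mixture selects one of several random variables. We determine which rules for selecting several of them, and adding these, preserve infinite divisibility. Let $N_1,\ldots,N_k$ be bounded, arbitrarily dependent counts, and add $N_j$ independent copies of $X_j$ for each $j$. The sum is infinitely divisible for all gamma(2) mixtures $X_j$ if and only if the generating polynomial of the counts is stable, that is, has no zero with all variables in the upper half-plane. When the total count is fixed, the same equivalence holds for two-sided exponential mixtures. For log-convex $X_j$, absence of zeros in the right half-plane suffices. The proof also gives a log-concave counterpart of Kaluza's criterion: every mixture of densities $f$ on $(0,\infty)$ with $q=-(\log f)''>0$ and $(q^{-1/2})'\geq 1$ is infinitely divisible. The constant 1 is sharp, and the case of equality contains Kristiansen's theorem, which thereby receives a short proof.

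\vspace{2mm}
{\bf Key words and phrases}: Infinite divisibility; Kaluza sequences; Log-concavity; Mixtures of gamma distributions; Stable polynomials; Strongly Rayleigh measures

\vspace{2mm}
{\bf AMS Subject Classification}: Primary 60E07; secondary 60E05, 30C15
\end{abstract}

\section{Introduction}

A mixture of infinitely divisible (i.d.) distributions need not be i.d. The basic positive result is due to Goldie (1967) and Steutel (1967): if $E$ is a standard exponential random variable (r.v.) and $W\geq 0$ is independent of it, then $WE$ is i.d. As in Sapatinas, Shanbhag \& Gupta (2011), this will be abbreviated {\tt GSR}. The theory that grew from it is described in Steutel (1970) and in Chapter VI of Steutel \& van Harn (2004).

{\tt GSR} has been extended in three directions. First, a theorem of Kaluza (1928) shows that log-convex distributions on $\{0,1,\ldots\}$ are i.d., and Steutel (1970) obtained the same for log-convex densities on $(0,\infty)$; both classes are closed under mixing. Secondly, $W$ may take both signs (Steutel, 1970; Shanbhag \& Sreehari, 1977). Sapatinas {\em et al.} (2011) went further here, using the Wiener-Hopf factorization to treat two-sided densities $f$ with $|f'|$ log-convex on each half-line. Thirdly, let $G_\alpha$ be a gamma r.v. of shape $\alpha$ and unit scale. Steutel conjectured, and Kristiansen (1994) proved, that $WG_\alpha$ is i.d. for every independent $W\geq0$ precisely when $\alpha\leq 2$. Of the three extensions, only this one covers densities with a mode away from the origin. All the densities it covers are analytic and, as far as we know, it has had no counterpart defined by an inequality, as {\tt GSR} has in log-convexity. Later work on gamma mixtures, such as Behme \& Bondesson (2017), restricts the law of $W$.

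Each of these results concerns the random choice of one variable from a list. Suppose that several are chosen and added. Let $N=(N_1,\ldots,N_k)$ be a bounded random vector of nonnegative integers, with probability generating function (p.g.f.) $P(z_1,\ldots,z_k)$. Let $X_{ji}$ be r.v.'s, independent of one another and of $N$, with $X_{ji}$ having law $\mu_j$. We write $P[\mu_1,\ldots,\mu_k]$ for the law of
\begin{equation}\label{eq:S}
S=\sum_{j=1}^k\sum_{i=1}^{N_j}X_{ji}.
\end{equation}
Its characteristic function (ch.f.) is $P(\hat\mu_1,\ldots,\hat\mu_k)$, where $\hat\mu_j$ is that of $\mu_j$. Linear $P$ give mixtures and monomials give convolutions. Keilson \& Steutel (1972) found families of laws for which every $P$ preserves infinite divisibility. The exponential mixtures are not such a family: the sum of either three exponential r.v.'s or none is not i.d. Which $P$, then, are admissible in the theorems above?

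There is an evident obstruction, since the moment generating function (m.g.f.) of an i.d. law cannot vanish where it converges. Our main result, Theorem \ref{th:char}, shows that for Kristiansen's class there is no other: {\em the sum (\ref{eq:S}) is i.d. for all gamma(2) mixtures $\mu_j$ if and only if $P$ has no zero with all variables in the upper half-plane.} This is the condition that defines the strongly Rayleigh measures of Borcea, Br\"and\'en \& Liggett (2009). It holds for sampling without replacement, for uniform spanning trees and for the eigenvalues of unitarily invariant matrix ensembles with a potential. When $N_1+\cdots+N_k$ is constant, the same condition is necessary and sufficient for two-sided exponential mixtures, and a weaker one always suffices for log-convex laws.

The proof is new, to our knowledge, even for linear $P$. It treats the theorems of Kaluza and Kristiansen as the cases $m=1$ and $m=2$ of one argument, and it supplies the missing inequality: the gamma(2) density may be replaced by any member of a large class of log-concave densities, which need not be analytic (Corollary \ref{col:mix}). The idea is to deform each law to a point mass and to show, with Fej\'er's kernel, that the L\'evy measure of $S$ changes monotonically.

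Section \ref{sec:aux} contains the definitions and three lemmas. Section \ref{sec:main} contains the theorems and their corollaries, followed by remarks and examples which show what can and cannot be relaxed.

\section{Auxiliary lemmas and some observations on them}
\label{sec:aux}

We need two definitions. Throughout, $D$ is the open unit disc, $\HH$ the open upper half-plane and $\delta_0$ the unit mass at the origin.

\begin{defin}\label{def:stable}
A polynomial $P(z_1,\ldots,z_k)$ is called stable if it has no zero with $\im z_j>0$ for all $j$, and Hurwitz if it has no zero with $\re z_j>0$ for all $j$.
\end{defin}

For homogeneous $P$ the two notions coincide, as is seen on multiplying all variables by $i$. We use one nontrivial fact about them, Theorem 4.5 of Borcea {\em et al.} (2009): {\em a polynomial $P$ of degree $d$ with nonnegative coefficients is stable if and only if
\begin{equation}\label{eq:hom}
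P^*(z_0,z_1,\ldots,z_k)=z_0^d\,P(z_1/z_0,\ldots,z_k/z_0)
\end{equation}
is stable.} Putting $z_0=1$ shows that a stable p.g.f. is Hurwitz. The converse fails for $(1+z_1z_2)/2$.

\begin{defin}\label{def:type}
Let $m\in\{1,2\}$.

$(i)$ Let $\{u_n:n\geq0\}$ be a summable sequence of positive reals, put $u_{-1}=0$, and define
$$
L_n(t)=\begin{cases}u_{n+1}-tu_n & \text{if } m=1,\\ u_{n+1}-2tu_n+t^2u_{n-1} & \text{if } m=2.\end{cases}
$$
The sequence is of type $m$ if every $L_n$, $n\geq0$, has only real zeros and the least zero $\rho_n$ of $L_n$ is nondecreasing in $n$.

$(ii)$ A positive probability density $f$ on $(0,\infty)$ is of type 1 if $\log f$ is convex. It is of type 2 if it is twice continuously differentiable, $q=-(\log f)''\geq0$, and $(\log f)'-\sqrt q$ is nondecreasing.

$(iii)$ $\DD_m$ is the set of finite mixtures of $\delta_0$ and of laws on $\{0,1,\ldots\}$ of type $m$. $\CC_m$ is the weak closure of the set of finite mixtures of $\delta_0$ and of laws with a density of type $m$.
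\end{defin}

Thus a sequence is of type 1 when it is log-convex. It is of type 2 when it is log-concave and
\begin{equation}\label{eq:rho}
\rho_n=\frac{u_{n+1}}{u_n+\sqrt{u_n^2-u_{n-1}u_{n+1}}}
\end{equation}
is nondecreasing. For $u_n=(n+1)\theta^n$, for instance, (\ref{eq:rho}) gives $\rho_n=\theta$ for all $n$.

\begin{lemma}\label{lem:pr}
$(i)$ If $Y$ is analytic in $D$, with real Taylor coefficients and $\re Y\geq0$, then $Y(z)/(1-z)^2$ has nonnegative Taylor coefficients.

$(ii)$ If $\{d_n:n\geq0\}$ is nonnegative, nonincreasing and convex, with $d_0>0$, then $\Delta(z)=\sum d_nz^n$ satisfies $\re\Delta(z)>0$ and $\im z\,\im\Delta(z)\geq0$ in $D$.

$(iii)$ If $P$ is Hurwitz and $R_j=(\partial P/\partial z_j)/P$, then $\re R_j\geq0$ whenever all variables have positive real part.
\end{lemma}

\noindent{\bf Proof.} $(i)$ If $Y=\sum y_lz^l$ and $0<r<1$, then
$$
\sum_{l=0}^n(n+1-l)\,y_lr^l=\frac1{2\pi}\int_{-\pi}^{\pi}\re Y(re^{i\phi})\,\Big|\sum_{l=0}^ne^{il\phi}\Big|^2d\phi\geq0 .
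$$
As $r\to1$, the left side tends to the $n$th coefficient of $Y(z)/(1-z)^2$.

$(ii)$ Put $d_\infty=\lim d_n$ and $b_l=d_{l-1}-2d_l+d_{l+1}\geq0$. Summing twice gives $d_n=d_\infty+\sum_{l>n}(l-n)b_l$, so that
$$
\Delta(z)=\frac{d_\infty}{1-z}+\sum_{l\geq1}b_lT_l(z),\qquad T_l(z)=\sum_{n<l}(l-n)z^n .
$$
For $0<|\phi|\leq\pi$,
$$
T_l(e^{i\phi})=\frac{l(1-\cos\phi)+(1-\cos l\phi)+i(l\sin\phi-\sin l\phi)}{4\sin^2(\phi/2)} .
$$
By the minimum principle, $\re T_l\geq l/2$ in $D$ and $\im T_l\geq0$ in $D\cap\HH$. The function $1/(1-z)$ has the same properties as $T_1$. Hence $\re\Delta\geq d_0/2$ in $D$ and $\im\Delta\geq0$ in $D\cap\HH$, and the lower half-disc follows by symmetry.

$(iii)$ With the other variables fixed, $R_j=\sum_l1/(z_j-\zeta_l)$, where the zeros $\zeta_l$ of $P$ as a polynomial in $z_j$ satisfy $\re\zeta_l\leq0$. \hfill$\Box$

\medskip

The next lemma provides the deformation.

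\begin{lemma}\label{lem:flow}
Let $\{u_n\}$ be of type $m$, with generating function $U$. There are power series $U_\rho(z)=\sum u_n(\rho)z^n$, $0\leq\rho\leq1$, with real coefficients and the following properties.

$(i)$ $U_0=u_0$ and $U_1=U$. The constant term does not depend on $\rho$, and each $u_n(\rho)$ is continuous in $\rho$ and piecewise polynomial, with finitely many pieces.

$(ii)$ For $0<\rho\leq1$, the series $V_\rho(z)=(1-z)^{m-1}U_\rho(z/\rho)$ converges in $D$ and has positive real part there.

$(iii)$ For all but countably many $\rho\in(0,1)$, the series $\dot U_\rho(z)=\sum u_n'(\rho)z^n$ satisfies
$$
\dot U_\rho(z/\rho)=\frac{B_\rho(z)}{(1-z)^{m+1}},
$$
where $B_\rho$ is a polynomial with nonnegative coefficients.
\end{lemma}

\noindent{\bf Proof.} Let $\rho^*=\lim\rho_n$. If $m=1$, summability gives $\rho^*\leq1$. If $m=2$, the ratios $u_{n+1}/u_n$ are nonincreasing and $\rho_n\leq u_{n+1}/u_n$ by (\ref{eq:rho}), so that
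\begin{equation}\label{eq:star}
\rho^*\leq\inf_{n\geq0}u_{n+1}/u_n<1 .
\end{equation}
Given $\rho$, let $a=\min\{n:\rho_n>\rho\}$, with $a=\infty$ if there is no such $n$. Put $u_n(\rho)=u_n$ for $n\leq a$ and, if $a<\infty$,
\begin{equation}\label{eq:cont}
u_{a+l}(\rho)=\begin{cases}\rho^lu_a & \text{if } m=1,\\ (l+1)\rho^lu_a-l\rho^{l+1}u_{a-1} & \text{if } m=2,\end{cases}\qquad l\geq1 .
\end{equation}
In other words, the sequence is continued from index $a$ by the recurrence $L_n(\rho)=0$, $n\geq a$.

We have $a=0$ at $\rho=0$ and $a=\infty$ at $\rho=1$, which gives $U_0$ and $U_1$. For fixed $n$, the formula for $u_n(\rho)$ changes only at $\rho_0,\ldots,\rho_{n-1}$. When $\rho$ reaches one of these values, $a$ jumps over exactly those indices $l$ for which $\rho_l=\rho$. At these indices the original sequence already satisfies $L_l(\rho)=0$, so the old and new formulae agree. This proves $(i)$.

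Let $\rho$ differ from all the $\rho_n$. If $a=\infty$, then $\dot U_\rho=0$. If $a<\infty$, then $a$ is constant near $\rho$, and differentiating (\ref{eq:cont}) gives
$$
u_{a+l}'(\rho)=\begin{cases}l\rho^{l-1}u_a & \text{if } m=1,\\ l(l+1)\rho^{l-1}(u_a-\rho u_{a-1}) & \text{if } m=2.\end{cases}
$$
Hence $(iii)$ holds, with $B_\rho(z)=\rho^{-a-1}u_az^{a+1}$ if $m=1$ and $B_\rho(z)=2\rho^{-a-1}(u_a-\rho u_{a-1})z^{a+1}$ if $m=2$. The last coefficient is nonnegative by (\ref{eq:star}), since $\rho<\rho^*$.

To prove $(ii)$, put $v_n=\rho^{-n}u_n(\rho)$ and $v_{-1}=0$. If $m=1$, then $v_{n+1}/v_n=\min\{\rho_n/\rho,1\}$. So $\{v_n\}$ is nonincreasing and log-convex, hence convex, and Lemma \ref{lem:pr} $(ii)$ applies.

Now let $m=2$, and suppose first that $\rho\leq\rho^*$. The coefficients of $V_\rho$ are $d_n=v_n-v_{n-1}$. For $n\leq a$ we have $d_n=\rho^{-n}(u_n-\rho u_{n-1})\geq0$, by (\ref{eq:star}). Moreover,
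$$
e_n:=d_{n+1}-d_n=\begin{cases}\rho^{-n-1}L_n(\rho) & \text{if } n<a,\\ 0 & \text{if } n\geq a.\end{cases}
$$
The polynomial $L_0$ is decreasing and, for $n\geq1$, the midpoint of the zeros of $L_n$ is $u_n/u_{n-1}\geq\rho^*$. Therefore
\begin{equation}\label{eq:sign}
L_n\geq0 \text{ on } [0,\rho_n],\qquad L_n\leq0 \text{ on } [\rho_n,\rho^*].
\end{equation}
Since $\rho_n\leq\rho$ for $n<a$, all the $e_n$ are nonpositive. For $1\leq n<a$, we have $e_n-e_{n-1}=\rho^{-n-1}C(\rho)$, where
$$
C(t)=L_n(t)-tL_{n-1}(t)=u_{n+1}-3tu_n+3t^2u_{n-1}-t^3u_{n-2}.
$$
By (\ref{eq:sign}), $C(\rho_{n-1})=L_n(\rho_{n-1})\geq0$ and $C'=-3L_{n-1}\geq0$ on $[\rho_{n-1},\rho]$. Hence $e_n\geq e_{n-1}$, and this is also true for $n\geq a$, when $e_n=0$. So $\{d_n\}$ is nonnegative, nonincreasing and convex, and Lemma \ref{lem:pr} $(ii)$ applies to $V_\rho$.

Finally, if $\rho>\rho^*$, then $U_\rho=U_{\rho^*}=U$ and, with $\theta=\rho^*/\rho<1$,
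$$
V_\rho(z)=\frac{1-z}{1-\theta z}\;V_{\rho^*}(\theta z).
$$
Both factors have positive real part in $D$. The imaginary part of the first has the sign of $-\im z$, while that of the second is zero or has the sign of $\im z$, by Lemma \ref{lem:pr} $(ii)$. So the product has positive real part. \hfill$\Box$

\begin{lemma}\label{lem:disc}
Let $f$ be a density of type $m$, let $h>0$ and put $x_n=(n+2)h$. Then $u_n=f(x_n)$, $n\geq0$, is a sequence of type $m$, and the law with masses proportional to $u_n$ at the points $nh$ converges weakly, as $h\to0$, to the law with density $f$.
\end{lemma}

\noindent{\bf Proof.} The density is nonincreasing if $m=1$, and bounded and unimodal if $m=2$. Summability and convergence therefore follow by comparing sums with integrals. The type is obvious for $m=1$.

Let $m=2$. The sequence is log-concave, so we need only show that $\rho_{n-1}\leq\rho_n$ for $n\geq1$. Put $r_\pm=(\log f)'\pm\sqrt q$, define $r$ by $e^{rh}=\rho_n$, and let $\varphi(x)=e^{-rx}f(x)$. Then
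$$
\varphi''=\varphi\,(r_--r)(r_+-r).
$$
Since $\rho_n\leq u_{n+1}/u_n$ and $\log f$ is concave, $r\leq(\log f)'\leq r_+$ on $(0,x_n]$. With $\tau_l(x)=\max\{h-|x-x_l|,0\}$, write
$$
I_l=\varphi(x_{l+1})-2\varphi(x_l)+\varphi(x_{l-1})=\int\tau_l\,\varphi'' .
$$
The equation $L_n(\rho_n)=0$ says that $I_n=0$. We claim that $I_{n-1}\leq0$.

If $r_-(x_n)\leq r$, then $\varphi''\leq0$ on $(0,x_n]$, because $r_-$ is nondecreasing, and the claim holds. Otherwise there is $b\in[0,x_n)$ with $\varphi''\leq0$ on $(0,b)$ and $\varphi''>0$ on $(b,\infty)$, and $I_n=0$ forces $b>x_{n-1}$. Put $c=\tau_n(b)/\tau_{n-1}(b)>0$. The function $\tau_n-c\tau_{n-1}$ is nonpositive to the left of $b$ and nonnegative to the right. Hence $I_n-cI_{n-1}\geq0$, and again $I_{n-1}\leq0$.

Now $L_{n-1}(\rho_n)\leq\rho_n^{n+2}I_{n-1}\leq0$. (The first relation is an equality for $n\geq2$; for $n=1$, we use $u_{-1}=0<f(x_{-1})$.) As $L_{n-1}$ is positive on $[0,\rho_{n-1})$, the lemma follows. \hfill$\Box$

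\begin{remark}\label{rem:classes}
{\rm If $q$ is positive and differentiable, the condition for type 2 reads
\begin{equation}\label{eq:ineq}
\big(q^{-1/2}\big)'\geq1 .
\end{equation}
The gamma density of shape $\alpha>1$ has $q^{-1/2}=x/\sqrt{\alpha-1}$. So it is of type 2 exactly when $\alpha\leq2$, with equality in (\ref{eq:ineq}) at $\alpha=2$. For $\alpha\leq1$, it is of type 1. Each $\CC_m$ is convex, weakly closed and invariant under changes of scale. It is therefore closed under arbitrary mixing, and under multiplication by an independent $W\geq0$. In particular, $\CC_2$ contains the law of every $WG_2$.}
\end{remark}

\begin{remark}\label{rem:credit}
{\rm The three parts of Lemma \ref{lem:pr} are classical. Parts $(i)$ and $(ii)$ go back to Fej\'er (see Zygmund, 2002), and $(iii)$ is a standard tool for the half-plane property (see Choe, Oxley, Sokal \& Wagner, 2004). For $m=1$, the geometric continuation in (\ref{eq:cont}) is a device of Kingman (1972, p.~18), which Sapatinas {\em et al.} (2011) use for approximation. Here its ratio is varied continuously, and all the laws in (\ref{eq:S}) are cut at the same ratio. Kaluza's theorem has been extended in a different direction, to power series in several variables, by Richter \& Sautel (2022).}
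\end{remark}

\section{Results based on stable polynomials}
\label{sec:main}

In this section, $P$ is always the p.g.f. of a bounded random vector $N$, as in (\ref{eq:S}). We use repeatedly that $P[\mu_1,\ldots,\mu_k]$ is weakly continuous in the $\mu_j$, and that weak limits of i.d. laws are i.d. Subsection \ref{sub:key} begins with a theorem for lattice laws, passes to densities, treats two-sided laws, and then proves the characterization. Subsection \ref{sub:rem} discusses the results.

\subsection{The key theorems and their corollaries}
\label{sub:key}

\begin{theorem}\label{th:key}
Let $m\in\{1,2\}$ and $\mu_1,\ldots,\mu_k\in\DD_m$. Suppose that $P$ is Hurwitz if $m=1$, and stable if $m=2$. Then $P[\mu_1,\ldots,\mu_k]$ is i.d.
\end{theorem}

\noindent{\bf Proof.} If $m=2$, we replace $P$ by the polynomial $P^*$ of (\ref{eq:hom}) and attach the law $\delta_0$ to the new variable. This does not change the law of $S$. So we may assume that $P$ is Hurwitz in both cases, and homogeneous if $m=2$.

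The constant family $U_\rho=1$ has the properties $(i)$--$(iii)$ of Lemma \ref{lem:flow}, since $\re(1-z)^{m-1}>0$ in $D$. These properties are preserved by finite mixing. Hence the p.g.f. $U_j$ of each $\mu_j$ belongs to such a family $U_{j,\rho}$, with associated $V_{j,\rho}$ and $B_{j,\rho}$. The constant terms $U_j(0)$ are positive, so we can define the formal power series
$$
\Phi_\rho(z)=\log P\big(U_{1,\rho}(z),\ldots,U_{k,\rho}(z)\big)=c_0+\sum_{n\geq1}c_n(\rho)z^n .
$$
For $n\geq1$, $c_n(\rho)$ is a fixed polynomial in finitely many coefficients of the $U_{j,\rho}$. It is therefore continuous and piecewise polynomial, and $c_n(0)=0$.

Let $R_j$ be as in Lemma \ref{lem:pr} $(iii)$, and put
$$
Y_j(z)=R_j\big(V_{1,\rho}(z),\ldots,V_{k,\rho}(z)\big).
$$
By Lemmas \ref{lem:flow} $(ii)$ and \ref{lem:pr} $(iii)$, $Y_j$ is analytic in $D$ with $\re Y_j\geq0$, and its coefficients are real. If $m=2$, then $R_j$ is homogeneous of degree $-1$. So, for both values of $m$,
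$$
R_j\big(U_{1,\rho}(z/\rho),\ldots,U_{k,\rho}(z/\rho)\big)=(1-z)^{m-1}Y_j(z).
$$
The chain rule and Lemma \ref{lem:flow} $(iii)$ now give, for all but countably many $\rho$,
\begin{equation}\label{eq:key}
\sum_{n\geq1}c_n'(\rho)\,(z/\rho)^n=\sum_{j=1}^kB_{j,\rho}(z)\,\frac{Y_j(z)}{(1-z)^2}.
\end{equation}
By Lemma \ref{lem:pr} $(i)$, the right side has nonnegative coefficients. Thus each $c_n$ is nondecreasing, and $c_n(1)\geq0$.

The p.g.f. of $S$ is $e^{c_0}\exp\{\sum_{n\geq1}c_n(1)z^n\}$. Its $n$th coefficient is at least $e^{c_0}c_n(1)$, so the $c_n(1)$ are summable, and $S$ is compound Poisson. \hfill$\Box$

\begin{col}\label{col:cont}
Theorem \ref{th:key} remains true with $\CC_m$ in place of $\DD_m$.
\end{col}

\noindent{\bf Proof.} It suffices to consider finite mixtures of $\delta_0$ and of densities of type $m$. Replace each density by the lattice law of Lemma \ref{lem:disc}, using the same $h$ for all of them. Theorem \ref{th:key} applies after a change of scale, and we let $h\to0$. \hfill$\Box$

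\begin{col}\label{col:mix}
Every mixture of $\delta_0$ and of densities of type 2 is i.d. In particular, if $X$ has a density of type 2 and $W\geq0$ is independent of $X$, then $WX$ is i.d.
\end{col}

\noindent{\bf Proof.} Take $P(z)=z$ in Corollary \ref{col:cont}, and use Remark \ref{rem:classes}. \hfill$\Box$

\medskip

Kristiansen's theorem is the case $X=G_2$; it has not been used in the proof. The next theorem deals with two-sided laws. Its proof adapts the method of Steutel (1967, 1970), which locates the zeros of a rational function.

\begin{theorem}\label{th:two}
Let $P$ be stable, and let $\mu_j$ be the law of $W_jE$, where $W_j$ is a real r.v. independent of $E$. Then $P[\mu_1,\ldots,\mu_k]$ is i.d.
\end{theorem}

\noindent{\bf Proof.} As before, we may assume that $P$ is homogeneous, of degree $d\geq1$. We may also assume that each $W_j$ takes finitely many values. The m.g.f.'s $M_j(t)=\EE(1-W_jt)^{-1}$ and $M=P(M_1,\ldots,M_k)$ are then real rational functions. For $t\in\HH$,
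$$
\im\big(tM_j(t)\big)=\im t\;\EE|1-W_jt|^{-2}>0 .
$$

For $z\in\HH^k$, the polynomial $w\mapsto P(z_1+w,\ldots,z_k+w)$ is monic of degree $d$ and has no zero with $\im w\geq0$. It therefore equals $\prod_{l=1}^d(w+\zeta_l)$ with $\zeta_l\in\HH$. Taking $\arg\zeta_l\in(0,\pi)$, we obtain a continuous determination $A(z)=\sum\arg\zeta_l$ of $\arg P(z)$ on $\HH^k$. It is unchanged when $z$ is multiplied by a positive number, $A(i,\ldots,i)=d\pi/2$, and $0<A<d\pi$.

Since $t^dM(t)=P(tM_1(t),\ldots,tM_k(t))$, the function $M$ has no zero in $\HH$, and
$$
\theta(t)=A\big(tM_1(t),\ldots,tM_k(t)\big)-d\arg t
$$
is a continuous determination of its argument there. We have $\theta(iy)\to0$ as $y\downarrow0$, and
\begin{equation}\label{eq:arg}
-d\arg t<\theta(t)<d(\pi-\arg t).
\end{equation}
All zeros and poles of $M$ are real, and $M(0)=1$. So $M(t)=\prod_l(1-t/t_l)^{-n_l}$, with nonzero reals $t_l$ and integers $n_l$, and $\theta(t)=-\sum_ln_l\arg(1-t/t_l)$ with principal values. For $u>0$, put
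$$
\xi_+(u)=\sum_{0<t_l<u}n_l,\qquad\xi_-(u)=\sum_{-u<t_l<0}n_l .
$$
If $u$ differs from all $|t_l|$, then $\theta(t)\to\pm\pi\xi_\pm(u)$ as $t\to\pm u$ in $\HH$. Hence (\ref{eq:arg}) gives $\xi_\pm(u)\geq0$. By Frullani's integral, $M(t)=\exp\int_{\RR}(e^{tx}-1)\nu(x)\,dx$ for imaginary $t$, where, for $x>0$,
$$
\nu(\pm x)=\frac1x\sum_{\pm t_l>0}n_le^{-|t_l|x}=\int_0^\infty e^{-ux}\xi_\pm(u)\,du\geq0 .
$$
This is a L\'evy-Khintchine representation. \hfill$\Box$

\medskip

We can now prove the characterization.

\begin{theorem}\label{th:char}
The following statements are equivalent.

$(a)$ $P$ is stable.

$(b)$ $P[\mu_1,\ldots,\mu_k]$ is i.d. for all $\mu_1,\ldots,\mu_k\in\CC_2$.

$(c)$ $P[\mu_1,\ldots,\mu_k]$ is i.d. whenever each $\mu_j$ is the law of $W_jG_2$, with $W_j\geq0$ independent of $G_2$.

\noindent If $N_1+\cdots+N_k$ is constant, they are also equivalent to the following.

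$(d)$ $P[\mu_1,\ldots,\mu_k]$ is i.d. whenever each $\mu_j$ is the law of $W_jE$, with $W_j$ real and independent of $E$.
\end{theorem}

\noindent{\bf Proof.} Corollary \ref{col:cont}, Remark \ref{rem:classes} and Theorem \ref{th:two} show that $(a)\Rightarrow(b)\Rightarrow(c)$ and $(a)\Rightarrow(d)$. Suppose now that $P(\zeta_1,\ldots,\zeta_k)=0$ with all $\zeta_j\in\HH$. We show that $(c)$ fails, and that $(d)$ fails if the total is constant.

Put $\alpha_j=\arg(\zeta_j-1)\in(0,\pi)$, and fix a compact interval $J\subset(0,\pi/2)$ whose interior contains every $\alpha_j/2$. For $\varepsilon>0$ and $\beta\in J$, let $t_0=1+i\varepsilon$ and $w(\beta)=1/(1+\varepsilon\cot\beta)<1$. Then
$$
g_\varepsilon(\beta):=\varepsilon^2\big\{(1-w(\beta)t_0)^{-2}-1\big\}=(\sin\beta+\varepsilon\cos\beta)^2e^{2i\beta}-\varepsilon^2 ,
$$
which tends to $e^{2i\beta}\sin^2\beta$, uniformly on $J$, as $\varepsilon\to0$. For small $\varepsilon$, the intermediate value theorem therefore gives $\beta_j\in J$ with $\arg g_\varepsilon(\beta_j)=\alpha_j$, and
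$$
p_j:=\varepsilon^2(\zeta_j-1)/g_\varepsilon(\beta_j)\in(0,1).
$$
Let $W_j$ equal $w(\beta_j)$ with probability $p_j$, and 0 otherwise. The m.g.f. of $W_jG_2$ converges for $\re t\leq1$ and equals $\zeta_j$ at $t_0$. Hence $\EE e^S<\infty$ and $\EE e^{t_0S}=0$. This is impossible for an i.d. law, whose m.g.f. is an exponential wherever it converges absolutely (Sato, 1999, Theorem 25.17). So $(c)$ fails.

If the total is constant, $P$ is homogeneous and also vanishes at $(-i\varepsilon\zeta_1,\ldots,-i\varepsilon\zeta_k)$. For small $\varepsilon>0$, all these coordinates lie in the open disc $|z-1/2|<1/2$. As $w$ runs over $\RR$, the point $(1-iw)^{-1}$ runs over the boundary of that disc, apart from the origin. So there are two-valued $W_j$ with $\EE(1-iW_j)^{-1}=-i\varepsilon\zeta_j$. The ch.f. of $S$ then vanishes at 1, and $(d)$ fails. \hfill$\Box$

\medskip

The last corollary replaces the single multiplier in {\tt GSR} by several dependent ones.

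\begin{col}\label{col:pp}
Let $W_1,\ldots,W_d$ be real r.v.'s such that, for every finite partition of $\RR$ into intervals, the numbers of $W_l$ in the intervals have a stable p.g.f. Let $X_1,\ldots,X_d$ be independent with a common law $\mu$, and independent of $(W_1,\ldots,W_d)$. Then $W_1X_1+\cdots+W_dX_d$ is i.d. in each of the following cases:

$(i)$ $\mu$ is exponential;

$(ii)$ all $W_l$ are nonnegative, and $\mu$ belongs to $\CC_1$ or to $\CC_2$.
\end{col}

\noindent{\bf Proof.} Let $\psi$ be a step function with values $w_1,\ldots,w_k$ on the intervals of a partition, nonnegative in case $(ii)$. Then $\sum\psi(W_l)X_l$ has the form (\ref{eq:S}), with $\mu_j$ the law of $w_jX_1$. It is i.d. by Theorem \ref{th:two} or Corollary \ref{col:cont}. Now let $\psi$ tend pointwise to the identity on the range of the $W_l$. \hfill$\Box$

\subsection{Some further remarks}
\label{sub:rem}

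\begin{remark}
{\rm Many familiar selection rules have a stable p.g.f. Uniform sampling of $d$ items out of $k$ without replacement, and the edge set of a uniform spanning tree of a connected graph, are two of them (Choe {\em et al.}, 2004, Section 9 and Theorem 1.1). Thus, if the edges have independent lengths, with laws all in $\CC_1$ or all in $\CC_2$, the total length of an independently chosen uniform spanning tree is i.d. The set of vertices covered by a uniform random matching has a Hurwitz p.g.f. (Heilmann \& Lieb, 1972), so the corresponding sum of log-convex r.v.'s is i.d. The following example shows how sensitive the property is to the rule.

\begin{example}
{\rm Attach independent gamma(2) mixtures to the seven points of the Fano plane, choose three points at random, and add the three variables. If the choice is uniform over all 35 triples, the sum is always i.d. If it is uniform over the 28 non-collinear triples, the p.g.f. is not stable (Choe {\em et al.}, 2004, Section 11). By Theorem \ref{th:char}, the sum then fails to be i.d. for suitable mixtures.}
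\end{example}}
\end{remark}

\begin{remark}
{\rm The hypothesis of Corollary \ref{col:pp} is automatic for $d=1$. It also holds when $(W_1,\ldots,W_d)$ has density $|\det(\varphi_a(w_l))|^2/d!$, with $\varphi_1,\ldots,\varphi_d$ orthonormal in $L^2(\RR)$. Indeed, by Andr\'eief's identity, the counts in intervals $J_1,\ldots,J_k$ partitioning $\RR$ have p.g.f. $\det(\sum z_jA_j)$, where $A_j$ has entries $\int_{J_j}\varphi_a\overline{\varphi_b}$. The $A_j$ are positive semidefinite with sum $I$. So $\sum z_jA_j$ has positive definite imaginary part, and is nonsingular, for $z\in\HH^k$.

This covers the eigenvalues of a random Hermitian matrix $H$ with density proportional to $\exp\{-\operatorname{tr}V(H)\}$. Whatever the potential $V$, the function $\EE\det(I-itH)^{-1}$ is therefore an i.d. ch.f. Equivalently, $Z^*HZ$ is i.d. for an independent standard complex Gaussian vector $Z$. If $V=\infty$ on the negative half-line, then $\EE\det(I-itH)^{-\alpha}$ is an i.d. ch.f. for $0<\alpha\leq2$.}
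\end{remark}

\begin{remark}
{\rm The constant 1 in (\ref{eq:ineq}) cannot be lowered in Corollary \ref{col:mix}. Any smaller constant would admit a gamma density of some shape $\alpha>2$. But for $0<p<1$, the m.g.f. $1-p+p(1-t)^{-\alpha}$ has a zero with $\arg(1-t)=\pi/\alpha<\pi/2$, inside its half-plane of convergence. The proof of Theorem \ref{th:key} shows where the value 2 comes from: the atom at the origin requires $\re(1-z)^{m-1}>0$ in $D$, which is false for $m>2$.

On the other hand, type 2 reaches well beyond gamma mixtures. For any continuously differentiable $\sigma>0$ on $(0,\infty)$ with $\sigma'\geq1$, every density satisfying $(\log f)''=-\sigma^{-2}$ is of type 2. Here is an explicit example.

\begin{example}
{\rm Let $f(x)$ be proportional to $x^{1/4}e^{-x}$ for $0<x\leq1$, and to $\frac12(1+x)e^{(1-5x)/4}$ for $x\geq1$, with the same constant. Then $f$ is twice continuously differentiable, and $(\log f)'-\sqrt q$ equals $-1-1/(4x)$ on the first interval and $-5/4$ on the second. So $f$ is of type 2, and all its scale mixtures are i.d. It is not log-convex, since it vanishes at the origin. It is not a scale mixture of gamma densities, since it is not analytic at 1.}
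\end{example}}
\end{remark}

\begin{remark}
{\rm Kristiansen's theorem says that a density $xg(x)$ is i.d. when $g$ is completely monotone. In view of Kaluza's theorem, one might expect log-convexity of $g$ to be enough. It is not, and this is why Definition \ref{def:type} takes a different form.

\begin{example}
{\rm Let $f(x)=cx\max\{e^{-2x},e^{-1-x}\}$ be a density on $(0,\infty)$, with Laplace transform $F$. Two integrations by parts give $s^2F(s)/c=1+\int e^{-sx}\kappa(dx)$, where the finite signed measure $\kappa$ is the sum of $e^{-2}\delta_1$ and an absolutely continuous part. For large $s$, it follows that $-F'/F$ is the Laplace transform of
$$
2\,dx+x\sum_{n\geq1}\frac{(-1)^{n-1}}{n}\,\kappa^{*n}(dx).
$$
This measure has the negative atom $-e^{-4}$ at the point 2. Hence $-F'/F$ is not completely monotone, and $f$ is not i.d. (Feller, 1971, Section XIII.7).}
\end{example}}
\end{remark}

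\begin{remark}
{\rm For $k=1$, the Hurwitz condition is necessary as well as sufficient for $P[\mu]$ to be i.d. for all $\mu\in\CC_1$. This is because the exponential m.g.f. $(1-t)^{-1}$ maps $\{\re t<1\}$ onto the right half-plane. For larger $k$, it is not necessary if only one-sided exponential mixtures are allowed. Thus $(z_1z_2+z_3z_4)/2$ is not Hurwitz, yet it takes such mixtures to gamma(2) mixtures. Indeed, for independent standard exponential $E_1$ and $E_2$, the sum $w_1E_1+w_2E_2$ has the law of $G_2\{w_1T+w_2(1-T)\}$, with $T$ independent of $G_2$ and uniform on $(0,1)$.

Three questions are left open. We do not know the exact condition on $P$ for one-sided exponential mixtures, or for $\CC_1$, when $k>1$. We do not know whether a mixture of a law in $\CC_1$ with a law in $\CC_2$ is always i.d. Finally, Theorem \ref{th:two} extends Corollary 3.4 of Sapatinas {\em et al.} (2011) from linear to stable $P$, but we have not obtained the corresponding extension of their Corollary 3.3, which assumes only log-convexity of $|f'|$.}
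\end{remark}

\end{document}
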